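\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\claim}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\sl Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\sf T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ml}{M_{\rm lin}}
\newcommand{\Mq}{M_{\rm quad}}

\begin{document}

\begin{center}
{\large\bf Least overshoot of linear systems under linear\\ and nonlinear control}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare static linear feedback for the system $\dot x=Ax+Bu$ with arbitrary
controls. Let $r$ be the codimension of the range of $B$. If some choice of
controls achieves overshoot $M$ at a given decay rate, then a linear feedback,
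found by semidefinite programming, achieves overshoot $1+2rM$ at the same rate.
The coefficient $2r$ is optimal for quadratic Lyapunov functions, and there are
systems on which every static linear feedback loses a factor of order $r$. We
also determine the least overshoot of a chain of $n$ integrators up to absolute
constants. For linear feedback and for arbitrary controls alike, it is of order
$n^{-3/4}e^{2Gn/\pi}$, where $G$ is Catalan's constant.
\end{abstract}

\section{Introduction}

This paper is concerned with how far the state of a linear control system must
move away from the origin before it can be brought back. The largest factor by
which the Euclidean norm of the state grows is called the overshoot, or peak.
Izmailov \cite{izm} showed that large peaks are unavoidable when the
closed-loop poles are placed far to the left, and Sussmann and Kokotovi\'c
\cite{sk} analyzed the consequences for nonlinear stabilization. Polyak and his
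collaborators \cite{pol,ps} found that large peaks occur for other pole
locations as well, and gave lower bounds for systems in companion form. For a
fixed system, Quan and Wang \cite{qw} have studied the least overshoot of linear
feedback at the endpoint of the range of decay rates.

The standard way to design a feedback with small overshoot is to minimize the
condition number of a quadratic Lyapunov function, which is a semidefinite
program \cite{befb,hpw,wm}. Hinrichsen, Plischke and Wirth \cite{hpw}
characterized the transient bounds that can be certified in this way and left
the general case open. In \cite{hpw2} they asked how conservative computable
bounds can be. For a single matrix without control, sharp bounds on the
conservatism of quadratic Lyapunov functions have recently been obtained in
\cite{sim}, and we claim nothing new in that case. Applied to a closed-loop
matrix, such a bound compares the semidefinite program with the best linear
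feedback. It does not tell how much is lost by using linear feedback in the
first place. In the related $L_1$ problem, nonlinear controllers are known to
do strictly better \cite{sto}.

The difficulty is that the optimal trajectories are not the orbits of a matrix
semigroup, and need not depend linearly on the initial state. We deal with this
by showing that each dual certificate of the semidefinite program yields an
integral identity satisfied by every bounded trajectory, whatever the control.
The kernel of the identity is estimated through two Gramians whose size is the
number $r$ of unactuated directions.

Our first result, Theorem~3.2, is that the semidefinite program gives a linear
feedback with overshoot at most $1+2rM$ whenever overshoot $M$ can be achieved
by any means. Neither the dimension of the state nor the size of $A$ enters.
Theorem~4.1 shows that the coefficient $2r$ cannot be lowered for this program.
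It also shows that, for even $r$, the best static linear feedback can be worse
than the best control by a factor arbitrarily close to $2r/\pi$. The worst-case
cost of static linear feedback is therefore of exact order $r$.

Our second result, Theorem~6.1, concerns the basic example $y^{(n)}=u$, whose
closed-loop matrices are all the companion matrices. Its least overshoot is of
exact order $n^{-3/4}\rho^n$, with $\rho=e^{2G/\pi}=1.79\ldots$ The lower bound
holds for all controls, hence for all pole locations, and the upper bound is
attained by an explicit stabilizing linear feedback. The number $\rho$ is known
from Hilbert space extremal problems, namely the conditioning of Vandermonde and
Hankel matrices \cite{bec} and the extension of Sobolev functions from a
half-line \cite{kal}. To our knowledge, it had not been identified as the growth
rate of the least overshoot. We do not determine the best absolute constants in
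Theorem~6.1, nor the best constant, between $2/\pi$ and $2$, in the comparison
of linear feedback with arbitrary controls.

Section 2 contains the definitions and the dual form of the semidefinite
program. The integral identity and the comparison theorem are proved in
Section 3, and the extremal systems are built in Section 4. Section 5 collects
estimates on Butterworth polynomials, which are applied to the chain of
integrators in Section 6.

\section{Three measures of overshoot}

Let $A$ and $B$ be real matrices with $n$ rows, $A$ being square, and set
$r=n-\operatorname{rank}B$. A trajectory is a solution on $[0,\infty)$ of
\begin{equation}
\dot x=Ax+Bu
\label{sys}
\end{equation}
with $u$ locally integrable. We write $|\cdot|$ for the Euclidean norm,
$\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.
Inequalities between symmetric matrices are meant as quadratic forms.

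The least overshoot over all controls, and over static linear feedbacks $u=Kx$,
are
\begin{equation}
M_*=\sup_{|x(0)|=1}\ \inf_u\ \sup_{t\ge0}|x(t)|,
\qquad
\Ml=\inf_K\ \sup_{t\ge0}\|e^{t(A+BK)}\|.
\end{equation}
The control in $M_*$ is chosen separately for each initial state. Thus $M_*$ is
a lower bound for every nonlinear, dynamic or time-dependent controller.
The third quantity, $\Mq$, is the infimum of $\sqrt\kappa$ over those $\kappa$
for which there are $P$ and $K$ with
\begin{equation}
I\le P\le\kappa I,\qquad (A+BK)P+P(A+BK)^\T\le0.
\label{lmi}
\end{equation}
These constraints are linear in $\kappa$, $P$ and $KP$. They make
$\langle x,P^{-1}x\rangle$ nonincreasing in closed loop, so that
$\|e^{t(A+BK)}\|\le\sqrt\kappa$. Hence
\begin{equation}
1\le M_*\le\Ml\le\Mq.
\end{equation}
If $r=0$, one can make $A+BK=0$ and all three equal $1$. We assume $r\ge1$ from
now on.

\claim{Definition.} {\sl A balance law is a triple $(E,U,V)$ of real matrices
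with $n$ columns, where $E$ has $r$ rows, $\ker E=\ran B$, the matrices $U$ and
$V$ have the same size, and}
\begin{equation}
2\langle Ex,EAx\rangle=|Ux|^2-|Vx|^2,\qquad x\in\R^n.
\label{bal}
\end{equation}
The left side of (\ref{bal}) is the derivative of $|Ex|^2$ along any trajectory.
The next lemma combines the usual elimination of $K$ with semidefinite duality,
cf.~\cite{befb,hpw}.

\claim{Lemma 2.1.} {\sl Let $\kappa\ge1$. Then (\ref{lmi}) has a solution if and
only if $\|U\|_F^2\le\kappa\|V\|_F^2$ for every balance law.}

\pf Put $S=E^\T EA+A^\T E^\T E$, so that (\ref{bal}) reads $S=U^\T U-V^\T V$.
If (\ref{lmi}) holds, multiply its second inequality by $E$ and $E^\T$ and take
the trace. Since $EB=0$, this gives
$0\ge\tr SP\ge\|U\|_F^2-\kappa\|V\|_F^2$.

Conversely, suppose that (\ref{lmi}) has no solution. Let the columns of $N$ be
an orthonormal basis of $(\ran B)^\perp$, and put $\Pi=NN^\T$. For
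$I\le P\le\kappa I$, write $W=AP+PA^\T$. One can choose $K$ with
$BKP=-\frac12(I-\Pi)W(I+\Pi)$, and then
\[
(A+BK)P+P(A+BK)^\T=\Pi W\Pi.
\]
The compact convex set of the matrices $N^\T WN$ is therefore disjoint from the
negative semidefinite cone. By separation, there is $Y\ge0$ with
$\tr(YN^\T WN)>0$ on this set, and by compactness we may take $Y>0$. For
$E=Y^{1/2}N^\T$, this says that $\tr SP>0$ whenever $I\le P\le\kappa I$.
Minimizing over $P$ gives $\tr S_+>\kappa\tr S_-$, where $S_\pm$ are the
positive and negative parts of $S$. The balance law
$(E,S_+^{1/2},S_-^{1/2})$ thus violates the stated inequality.\eop

\section{An integral identity for bounded trajectories}

Multiplying $V$ on the left by an orthogonal matrix changes neither (\ref{bal})
nor $\|V\|_F$. Up to this freedom, a balance law determines $Ux(0)$ from the
future values of $Vx$.

\claim{Proposition 3.1.} {\sl Let $(E,U,V)$ be a balance law. After multiplying
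$V$ by a suitable orthogonal matrix, there is a matrix-valued function $h$ with
$\int_0^\infty\|h(t)\|\,dt\le2r$ such that every bounded trajectory satisfies}
\begin{equation}
Ux(0)=Vx(0)-\int_0^\infty h(t)Vx(t)\,dt.
\label{rep}
\end{equation}

\pf By (\ref{bal}), $|Ux|=|Vx|$ on $\ker E$. Hence $Vx\mapsto Ux$, $x\in\ker E$,
is a well-defined isometry, and it extends to an orthogonal matrix. Multiplying
$V$ by this matrix, we may assume that $U-V$ vanishes on $\ker E$. Then
$U=V+HE$ for some matrix $H$, and (\ref{bal}) becomes
\[
\langle Ex,Zx\rangle=0,\qquad Z=EA-H^\T V-\tfrac12H^\T HE.
\]
Polarization gives $\langle Ex,Zy\rangle=-\langle Ey,Zx\rangle$. As $E$ is onto,
$Z$ vanishes on $\ker E$. So $Z=JE$, and $J$ is antisymmetric. With
$F=J+\frac12H^\T H$ we obtain
\begin{equation}
EA=FE+H^\T V,\qquad F+F^\T=H^\T H.
\label{real}
\end{equation}
Differentiating $e^{-tF}e^{-tF^\T}$ and using the second relation yields
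\begin{equation}
I-e^{-tF}e^{-tF^\T}=\int_0^te^{-sF}H^\T He^{-sF^\T}ds.
\label{gram}
\end{equation}
This is the covariance formula for the diffusion $d\xi=-F\xi\,dt+H^\T dw$, which
preserves the standard Gaussian measure; see \cite[Proposition 3.2]{ls} for its
general form. The same identity holds with $F^\T$ in place of $F$. Taking
traces,
\begin{equation}
\int_0^\infty\|e^{-tF}H^\T\|_F^2\,dt\le r,\qquad
\int_0^\infty\|He^{-tF}\|_F^2\,dt\le r.
\label{gram2}
\end{equation}
Define $h(t)=He^{-tF}H^\T=(He^{-tF/2})(e^{-tF/2}H^\T)$. The Cauchy--Schwarz
inequality and (\ref{gram2}) give $\int_0^\infty\|h\|\le2r$. Moreover
$\|e^{-tF}\|\le1$ by (\ref{gram}). Thus $He^{-tF}$ is Lipschitz and square
integrable, and so it tends to zero.

Along a trajectory, $\xi=Ex$ solves $\dot\xi=F\xi+H^\T Vx$, by (\ref{real}) and
$EB=0$. Consequently
\[
H\xi(0)=He^{-tF}\xi(t)-\int_0^th(s)Vx(s)\,ds.
\]
The left side equals $Ux(0)-Vx(0)$. If $x$ is bounded, letting $t\to\infty$
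proves (\ref{rep}).\eop

The first step above is the lurking isometry argument of realization theory.
The bound on $h$ is an instance of the inequality between the $L^1$ norm of an
impulse response and twice the sum of its Hankel singular values
\cite{bd,gcp}.

\claim{Theorem 3.2.} {\sl If $M_*<\infty$, then (\ref{lmi}) has a solution with
$\sqrt\kappa=1+2rM_*$. In particular,}
\begin{equation}
M_*\le\Ml\le\Mq\le1+2rM_*.
\label{main}
\end{equation}

\pf Fix $M>M_*$ and a balance law, normalized as in Proposition~3.1. Let $e_j$
be a coordinate vector in the target space of $U$. Choose a unit vector $x(0)$
with $\langle e_j,Ux(0)\rangle=|U^\T e_j|$, and a trajectory from it that is
bounded by $M$. The $j$-th component of (\ref{rep}) gives
\[
|U^\T e_j|\le|V^\T e_j|+M\int_0^\infty|V^\T h(t)^\T e_j|\,dt.
\]
The trajectory depends on $j$, but it no longer appears in this inequality.
We take the $\ell^2$ norm in $j$ and use Minkowski's inequality:
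\[
\|U\|_F\le\|V\|_F+M\int_0^\infty\|h(t)V\|_F\,dt\le(1+2rM)\|V\|_F.
\]
Now let $M\downarrow M_*$ and apply Lemma~2.1.\eop

Replacing $A$ by $A+\sigma I$ leaves $r$ unchanged and multiplies the
trajectories by $e^{\sigma t}$. This gives the form of the result relevant to
stabilization.

\claim{Corollary 3.3.} {\sl Let $\sigma\in\R$. Suppose that for each initial
state some control achieves $|x(t)|\le Me^{-\sigma t}|x(0)|$ for all $t\ge0$.
Then the inequalities (\ref{lmi}) for the pair $(A+\sigma I,B)$ provide a matrix
$K$ with}
\[
\|e^{t(A+BK)}\|\le(1+2rM)e^{-\sigma t},\qquad t\ge0.
\]

\section{Systems for which the loss is of order $r$}

We show here that (\ref{main}) has the correct dependence on $r$, already for a
single input.

\claim{Theorem 4.1.} {\sl Let $\epsilon>0$.

\noindent{\rm(a)} For every $r\ge1$ there are single-input systems of dimension
$r+1$ with $\Mq\ge(2r-\epsilon)M_*$.

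\noindent{\rm(b)} For every even $r\ge2$ there are single-input systems of
dimension $r+1$ with $\Ml\ge(2r/\pi-\epsilon)M_*$.

\noindent In both cases $M_*$ is finite and can be taken arbitrarily large.}

\medskip
The examples come from moment problems. Let $F$ be a real $r\times r$ matrix
with spectrum in the open right half-plane, let $g\in\R^r$, and put
$\Lambda w=\int_0^\infty e^{-tF}g\,w(t)\,dt$ for bounded real functions $w$.
Given an invertible matrix $Q$ and $\delta>0$, consider the system with state
$x=(\eta,v)\in\R^r\times\R$ defined by
\begin{equation}
\xi=Q\eta,\qquad\dot\xi=F\xi-\delta gv,\qquad\dot v=u.
\label{ex}
\end{equation}
Every bounded trajectory satisfies
\begin{equation}
\xi(0)=\Lambda(\delta v).
\label{mom}
\end{equation}
In particular, $M_*\to\infty$ as $\delta\to0$ with $Q$ fixed.

\claim{Lemma 4.2.} {\sl Let $\xi_*\ne0$ and $\mu>0$ satisfy
\begin{equation}
\langle\zeta,\xi_*\rangle<\mu\int_0^\infty|\langle\zeta,e^{-tF}g\rangle|\,dt
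\quad\hbox{for all }\zeta\ne0.
\label{hyp}
\end{equation}
Then there is an invertible $Q$ with $Qe_1=\xi_*$ such that (\ref{ex}) has
$M_*\le\mu/\delta$ for all small $\delta$.}

\pf The set ${\cal C}=\{\Lambda w:w\in C_c^\infty(0,\infty),\ |w|\le1\}$ is
convex and symmetric, and its support function is the integral in (\ref{hyp}).
By compactness of the unit sphere, (\ref{hyp}) also holds with some
$0<\mu'<\mu$. Hence $\xi_*/\mu'$ is interior to $\overline{\cal C}$, and so to
$\cal C$. It follows that $\cal C$ is a neighbourhood of $0$.

We can thus choose $w_1,\dots,w_r\in C_c^\infty(0,\infty)$ with
$\Lambda w_1=\xi_*$, $|w_1|\le\mu'$, and $|w_j|\le(\mu-\mu')/2r$ for $j\ge2$,
such that the $\Lambda w_j$ form a basis. Let them be the columns of $Q$. We can
also choose a smooth $w_0$ with compact support in $[0,\infty)$ such that
$w_0(0)=1$ and $\Lambda w_0=0$.

For a unit initial state $(\eta^0,v^0)$, take
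$v=v^0w_0+\delta^{-1}\sum_j\eta^0_jw_j$. Then (\ref{mom}) holds, so
$\xi(t)=\delta\int_t^\infty e^{(t-s)F}g\,v(s)\,ds$. This is bounded uniformly in
$t$ and $\delta\le1$. Therefore $|x(t)|\le(\mu+\mu')/2\delta+C$ with $C$
independent of $\delta$ and of the initial state.\eop

Both constructions use the rates $\lambda_j=R^{-j}$ with $R\to\infty$. The
intervals $(R^{j-1/2},R^{j+1/2})$ are disjoint, and the $j$-th carries all but
$o(1)$ of the probability measure $\lambda_je^{-\lambda_jt}dt$. Hence, for a
fixed number of bounded functions $f_j$,
\begin{equation}
\int_0^\infty\Bigl|\sum_j\lambda_je^{-\lambda_jt}f_j\Bigr|dt
\ge\sum_j\int_0^\infty\lambda_je^{-\lambda_jt}|f_j|\,dt-o(1)\sum_j\sup|f_j|,
\label{sep}
\end{equation}
where $o(1)$ does not depend on the $f_j$.

\medskip\noindent{\sl Proof of Theorem 4.1(a).}
We use an all-pass filter with widely separated poles, the usual extremal
example for the inequality of \cite{bd,gcp}. Let $g_j=\sqrt{2\lambda_j}$, and
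let $F$ be the lower triangular matrix with $F+F^\T=gg^\T$. Its eigenvalues are
the $\lambda_j$. The Laplace transform of $h(t)=g^\T e^{-tF}g$ is
\[
1-\frac{\det(s+F-gg^\T)}{\det(s+F)}=1-\prod_{j=1}^r\frac{s-\lambda_j}{s+\lambda_j}.
\]
It has $r$ distinct poles, so $(F,g)$ is controllable and the integral in
(\ref{hyp}) is positive. By partial fractions,
\[
h(t)=\sum_j2c_j\lambda_je^{-\lambda_jt},\qquad
c_j=\prod_{l\ne j}\frac{\lambda_j+\lambda_l}{\lambda_j-\lambda_l}.
\]
Since $|c_j|\to1$, (\ref{sep}) gives $\int_0^\infty|h|\ge2r-o(1)$.

Take $\xi_*=\Lambda(\operatorname{sign}h)$. Then
$\langle g,\xi_*\rangle=\int_0^\infty|h|$, and (\ref{hyp}) holds for every
$\mu>1$. For the system of Lemma~4.2,
\[
2\langle\xi,F\xi-\delta gv\rangle=(\langle g,\xi\rangle-\delta v)^2-(\delta v)^2.
\]
This is a balance law with $Ex=Q\eta$, $\|V\|_F=\delta$ and
$\|U\|_F\ge\langle g,\xi_*\rangle$. Lemma~2.1 gives
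$\Mq\ge\delta^{-1}\int_0^\infty|h|$, while $M_*\le\mu/\delta$. It remains to take
$R$ large and $\mu$ close to $1$.\eop

In the second example there are $r/2$ unstable oscillators with very different
growth rates. A general control can attend to them one at a time. A static
linear feedback has only one pair of poles to spend on each, and must act on all
of them from the start.

\medskip\noindent{\sl Proof of Theorem 4.1(b).}
Let $r=2k$ and identify $\R^r$ with $\C^k$. Fix rationally independent
$\omega_1,\dots,\omega_k>0$, and set
\[
F=\operatorname{diag}(\lambda_j+i\omega_j),\qquad
g=(\lambda_1,\dots,\lambda_k),\qquad\xi_*=(1,\dots,1).
\]
The mean of $|\cos|$ is $2/\pi$. By (\ref{sep}), the integral in (\ref{hyp}) is
therefore at least $(2/\pi-o(1))\sum_j|\zeta_j|$, uniformly in $\zeta$. So for
any $\mu>\pi/2$ and large $R$, Lemma~4.2 gives systems with $M_*\le\mu/\delta$.

Consider a linear feedback with finite overshoot. Its closed-loop characteristic
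polynomial $\chi$ is real, has degree $2k+1$, and has no zeros in the open right
half-plane. Start from $x(0)=(e_1,0)$ and put $w=\delta v$. The Laplace
transform $\hat w$ is a strictly proper fraction with denominator $\chi$, and
(\ref{mom}) reads
\begin{equation}
\lambda_j\hat w(\lambda_j+i\omega_j)=1,\qquad j=1,\dots,k.
\label{interp}
\end{equation}
Fix $0<L<2k$. We claim that for large $R$, every pair $(\chi,w)$ with these
properties has $\sup|w|>L$. This gives $\Ml\ge L/\delta\ge(L/\mu)M_*$, and
$L/\mu$ can be made arbitrarily close to $4k/\pi=2r/\pi$.

Suppose instead that $\sup|w|\le L$ along a sequence $R\to\infty$. For fixed
$j$, let $f(z)=\lambda_j\hat w(i\omega_j+\lambda_jz)$. Then
\begin{equation}
f(1)=1,\qquad|f(z)|\le L/\re z\quad\hbox{for }\re z>0.
\label{blow}
\end{equation}
Write $f=p/q$, where $q$ is a scalar multiple of $\chi(i\omega_j+\lambda_jz)$
whose coefficient vector has norm one. By (\ref{blow}), $p$ stays bounded on the
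disc $|z-1|\le\frac12$, and its degree is bounded. Along a subsequence,
$p\to p_\infty$ and $q\to q_\infty\ne0$. By Hurwitz's theorem, $q_\infty$ has no
zeros with $\re z>0$. Thus $f_\infty=p_\infty/q_\infty$ satisfies (\ref{blow})
and cannot be a polynomial. Hence $q_\infty$ has a zero $z_j$, with
$\re z_j\le0$, and $\chi$ has a zero $s_j=i\omega_j+\lambda_j(z_j+o(1))$.

Do this for every $j$. The $s_j$ and their conjugates are $2k$ distinct zeros of
$\chi$, so the remaining zero $s_0$ is real. For each $j$, all zeros of $q$ but
one therefore tend to infinity, and $q_\infty$ has degree one. Now (\ref{blow})
forces $f_\infty(z)=(1-z_j)/(z-z_j)$. The residue $c_j$ of $\hat w$ at $s_j$
equals the corresponding residue $p/q'$ of $f$. So $c_j\to1-z_j$, and
\[
w(t)-c_0e^{s_0t}=2\re\sum_{j=1}^kc_je^{s_jt}\ \longrightarrow\
\varphi(t)=2\re\sum_{j=1}^k(1-z_j)e^{i\omega_jt}
\]
for each $t$, where $c_0$ is real. Since $|1-z_j|\ge1$, Kronecker's theorem gives
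$t_1,t_2>0$ with $\varphi(t_1)>L$ and $\varphi(t_2)<-L$. As $|w|\le L$, the
function $c_0e^{s_0t}$ is eventually negative at $t_1$ and positive at $t_2$.
This is impossible, and the claim follows.\eop

\section{Estimates on Butterworth polynomials}

From now on, $c$ and $C$ denote positive absolute constants, and
\[
G=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}
=\int_0^{\pi/2}\log\Bigl(2\cos\frac\alpha2\Bigr)d\alpha,\qquad\rho=e^{2G/\pi}.
\]
For a polynomial $p$, we write $\|p\|$ for the Euclidean norm of its
coefficients. This is also its normalized $L^2$ norm on the unit circle. The
Butterworth polynomial of degree $m$ is
\begin{equation}
b_m(s)=\prod_{j=1}^m(s+e^{i\alpha_j}),\qquad\alpha_j=\frac{(2j-1-m)\pi}{2m}.
\end{equation}
It is real, its zeros lie in the open left half-plane, and
\begin{equation}
b_m(s)b_m(-s)=1+(-1)^ms^{2m},\qquad|b_m(i\omega)|^2=1+\omega^{2m}.
\label{but}
\end{equation}
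We need its size on the unit circle and its phase on the imaginary axis.

\claim{Lemma 5.1.} {\sl One has
$c\,m^{-1/4}\rho^m\le\|b_m\|\le Cm^{-1/4}\rho^m$. Moreover,
$|b_m(e^{i\phi})|\le C\rho^me^{-cm}$ for $\pi/4\le|\phi|\le\pi$.}

\pf The $\alpha_j$ are the midpoints of $m$ equal subintervals of
$[-\pi/2,\pi/2]$. The midpoint rule gives
$\log b_m(1)=\sum_j\log(2\cos(\alpha_j/2))=2Gm/\pi+O(1/m)$. Pairing $\alpha_j$
with $-\alpha_j$, we find
\[
\frac{|b_m(e^{i\phi})|^2}{b_m(1)^2}
=\prod_{j=1}^m\frac{|\cos\phi+\cos\alpha_j|}{1+\cos\alpha_j}.
\]
For $|\phi|\le\pi/2$, each factor lies between $\cos\phi$ and $\cos^2(\phi/2)$.
For $\pi/2\le|\phi|\le\pi$, all factors are at most $1$, and those with
$|\alpha_j|\le\pi/3$ are at most $1/2$. This proves the second assertion, and
integration in $\phi$ proves the first.\eop

For $\omega>0$, define
\begin{equation}
\tau(\omega)=\frac1{\pi\omega}\log\Bigl|\frac{1+\omega}{1-\omega}\Bigr|,
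\qquad\Theta(\omega)=\int_0^\omega\tau.
\end{equation}
One has $\tau=\frac2\pi\sum_{j\ge0}\omega^{2j}/(2j+1)$ on $(0,1)$ and
$\tau=\frac2\pi\sum_{j\ge0}\omega^{-2j-2}/(2j+1)$ on $(1,\infty)$. Termwise
differentiation shows that $\tau$ is monotone on each of these intervals, with
\begin{equation}
|\tau'(\omega)|\ge\frac{c\,\omega}{|1-\omega|(1+\omega)^3}.
\label{tau}
\end{equation}

\claim{Lemma 5.2.} {\sl Let $\theta_m(\omega)$ be the continuous argument of
$b_m(i\omega)$ with $\theta_m(0)=0$. The total variation of $\theta_m-m\Theta$
on $(0,\infty)$ is at most $C$.}

\pf Let $\ell(u)=\log\coth(|u|/2)$. For a real polynomial $b$ with $b(0)>0$ and
all zeros in the open left half-plane, Bode's gain--phase relation \cite{bode}
states that
\[
\arg b(ie^u)=\frac1\pi\int_\R\ell(u-v)\,\frac{d}{dv}\log|b(ie^v)|\,dv.
\]
For $b=b_m$, the derivative under the integral is $\frac m2(1+\tanh mv)$. Also
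$\frac d{du}\Theta(e^u)=\ell(u)/\pi$. Hence
\begin{equation}
\frac d{du}(\theta_m-m\Theta)(e^u)=\frac m\pi(\nu_m*\ell-\ell)(u),
\qquad\nu_m(v)=\frac m{2\cosh^2mv}.
\label{conv}
\end{equation}
We check that
\begin{equation}
\int_\R|\ell(u+v)+\ell(u-v)-2\ell(u)|\,du\le C|v|.
\label{zyg}
\end{equation}
For $|v|\ge1$ this follows from $\ell\in L^1$. Let $|v|<1$. On $|u|\ge2|v|$ the
integrand is at most $Cv^2/u^2$, because $|\ell''(u)|\le C/u^2$. On $|u|\le2|v|$
it is at most $C+\bigl|\log|1-v^2/u^2|\bigr|$, because $\ell(u)+\log|u|$ is
bounded on $[-3,3]$. Both regions contribute at most $C|v|$.

Since $\nu_m$ is an even probability density, (\ref{zyg}) bounds the $L^1$ norm
of (\ref{conv}) by $Cm\int|v|\nu_m(v)\,dv\le C$.\eop

\section{The chain of integrators}

We now consider $y^{(n)}=u$, with state $x=(y,y',\dots,y^{(n-1)})$, and write
$D=d/dt$. Choosing a linear feedback amounts to choosing a real monic polynomial
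$a$ of degree $n$ and imposing $a(D)y=0$. We denote the resulting companion
matrix by $A_a$. Theorem~3.2 allows a factor of order $n$ between $M_*$ and
$\Ml$, but for this system the two turn out to be comparable.

\claim{Theorem 6.1.} {\sl For the chain of $n$ integrators,
\begin{equation}
c\,n^{-3/4}e^{2Gn/\pi}\le M_*\le\Ml\le C\,n^{-3/4}e^{2Gn/\pi}.
\label{chain}
\end{equation}
The upper bound is achieved by a stabilizing feedback. For all large $n$ one can
take}
\begin{equation}
a(s)=(s+1)\,\frac{b_n(s)-b_n(-\varepsilon)}{s+\varepsilon},
\qquad\varepsilon=n^{-1/2}.
\label{a}
\end{equation}

Since $M_*\ge1$ and the chain is stabilizable, it is enough to treat large $n$.

\subsection{Lower bound for arbitrary controls}

We use an explicit identity of the type (\ref{rep}). Put $m=n-1$ and $b=b_m$.
Let $\lambda$ be a zero of $b$ closest to $-1$, so that
$|i\omega-\lambda|\ge c(1+|\omega|)$. Define
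\[
p(s)=\frac{b(s)}{s-\lambda},\qquad
q(s)=\frac{1-(s/\lambda)^m}{s-\lambda},\qquad
\Psi(s)=\frac{q(s)}{b(-s)}.
\]
Both $p$ and $q$ are polynomials of degree $m-1$. By (\ref{but}) we have
$b(s)b(-s)=1-(s/\lambda)^{2m}$, and thus
\begin{equation}
p(s)b(-s)=q(s)\bigl(1+\lambda^{-m}s^m\bigr).
\label{bez}
\end{equation}
The fractions $1/b(-s)$ and $\Psi(s)$ are strictly proper, with poles in the
open right half-plane. For $\re s\le0$ they can be written as
$\int_0^\infty\psi_0(t)e^{st}dt$ and $\int_0^\infty\psi(t)e^{st}dt$, with
exponentially decaying $\psi_0$ and $\psi$.

Given a bounded trajectory, set $Y(t)=\int_0^\infty\psi_0(t')y(t+t')\,dt'$. Then
$Y$ is of class $C^{2m}$ and $b(-D)Y=y$. Applying (\ref{bez}), with $s=D$, to $Y$
gives
\begin{equation}
p(D)y(0)=\int_0^\infty\psi(t)\bigl(y(t)+\lambda^{-m}y^{(m)}(t)\bigr)dt.
\label{rep2}
\end{equation}

It remains to estimate $\psi$. By (\ref{but}),
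$|\Psi(i\omega)|\le C/(1+|\omega|)$ and
\[
|\Psi'(i\omega)|\le\frac{Cm}{1+|\omega|}+C\sum_{j=1}^m\frac1{|e^{i\alpha_j}-i\omega|}.
\]
The $j$-th term of the sum has $L^2$ norm $(\pi/\cos\alpha_j)^{1/2}$, and
$\sum_j(\cos\alpha_j)^{-1/2}\le Cm$. Plancherel's theorem therefore gives
$\|\psi\|_{L^2}\le C$ and $\|t\psi\|_{L^2}\le Cm$. By the Cauchy--Schwarz
inequality with weight $1+t^2/m^2$,
\[
\|\psi\|_{L^1}\le C\sqrt m.
\]
Choose the real unit vector $x(0)$ parallel to the larger of the real and
imaginary parts of the coefficient vector of $p$. Then
$|p(D)y(0)|\ge\|p\|/\sqrt2$. Also $\|p\|\ge\|b\|/2$, since $|s-\lambda|\le2$ on
the unit circle. By (\ref{rep2}) and Lemma~5.1, every bounded trajectory from
$x(0)$ satisfies
\[
\sup_t|x(t)|\ge c\,m^{-1/2}\|b_m\|\ge c\,n^{-3/4}\rho^n.
\]
This is the lower bound in (\ref{chain}).

\subsection{Upper bound for linear feedback}

Now let $b=b_n$ and $\beta=b(-\varepsilon)$, and let $a$ be given by (\ref{a}).
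Since $b(\varepsilon)\ge\prod_j(1+\varepsilon\cos\alpha_j)\ge e^{c\sqrt n}$,
identity (\ref{but}) gives $|\beta|\le2e^{-c\sqrt n}$. We take $n$ so large that
$|\beta|\le1/2$. By the maximum principle for $1/b$, we have $|b|\ge1$ on the
closed right half-plane. Thus $a$ is a real monic polynomial of degree $n$ with
all zeros in the open left half-plane. The purpose of the factor
$(s+1)/(s+\varepsilon)$ is to compensate for the vanishing of $\tau'$ at
$\omega=0$.

For $0\le k<n$, let $P_{k,t}$ be the polynomial of degree less than $n$ that
interpolates $s^ke^{ts}$ at the zeros of $a$, counted with multiplicity. In
closed loop, $y^{(k)}(t)=P_{k,t}(D)y(0)$. Hence
\begin{equation}
\|e^{tA_a}\|_F^2=\frac1{2\pi}\int_{-\pi}^\pi\sum_{k=0}^{n-1}|P_{k,t}(e^{i\phi})|^2d\phi.
\label{frob}
\end{equation}
Hermite's formula reads
\[
P_{k,t}(z)=\frac1{2\pi i}\oint s^ke^{ts}\,\frac{a(s)-a(z)}{(s-z)a(s)}\,ds,
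\]
where the contour surrounds the zeros of $a$. We take the boundary of a large
half-disc in the left half-plane. For $t\ge0$, $\re z\ne0$ and $a(z)\ne0$, this
gives
\begin{equation}
P_{k,t}(z)=z^ke^{tz}{\bf1}_{\re z<0}+a(z)I_k,\qquad
I_k=\frac1{2\pi}\int_\R\frac{(i\omega)^ke^{i\omega t}}{(z-i\omega)a(i\omega)}\,d\omega.
\label{herm}
\end{equation}
Since $|\omega^k/a(i\omega)|\le2\min(1,1/|\omega|)$, we have for $|z|=1$
\begin{equation}
|I_k|\le C\log\frac2{|\re z|},\qquad|a(z)|\le C(|b(z)|+1).
\label{crude}
\end{equation}
A finer estimate is needed only on the arc where $b$ is large.

\claim{Lemma 6.2.} {\sl For $z=e^{i\phi}$ with $|\phi|\le\pi/4$, and all
$t\ge0$, one has $\sum_{k<n}|I_k|^2\le C/n$.}

\pf Replacing $b-\beta$ by $b$ in $a(i\omega)$ changes each $I_k$ by at most
$C|\beta|$, which is negligible. The integral over $\omega<0$ is the conjugate
of the integral over $\omega>0$ with $\bar z$ in place of $z$. It therefore
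suffices to bound by $Cn^{-1/2}$ the Euclidean norm of
\begin{equation}
\int_0^\infty e^{i\Phi(\omega)}\gamma(\omega){\bf w}(\omega)\,d\omega,
\qquad\Phi=\omega t-n\Theta,
\label{osc}
\end{equation}
where
\[
\gamma=e^{-i(\theta_n-n\Theta)}\frac{i\omega+\varepsilon}{(z-i\omega)(1+i\omega)},
\qquad
{\bf w}=\frac{(1,\omega,\dots,\omega^{n-1})}{\sqrt{1+\omega^{2n}}}.
\]

For an interval $J$, let $[f]_J$ be the supremum of $|f|$ on $J$ plus the total
variation of $f$ on $J$. This norm is submultiplicative. If $\Phi'$ is monotone
on $J$, van der Corput's lemma \cite[Chapter VIII]{stein} bounds the integral of
$e^{i\Phi}$ over any subinterval of $J$ by $C/\inf_J|\Phi'|$ and by
$C/\inf_J|\Phi''|^{1/2}$. After an integration by parts, the contribution of $J$
to (\ref{osc}) thus has norm at most
\begin{equation}
C\,[\gamma{\bf w}]_J\,
\min\Bigl(|J|,\ \frac1{\inf_J|\Phi'|},\ \frac1{\inf_J|\Phi''|^{1/2}}\Bigr).
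\label{vdc}
\end{equation}

By Lemma~5.2, the first factor of $\gamma$ has $[\,\cdot\,]_J\le C$. The second
is at most $C(\omega+\varepsilon)/(1+\omega)^2$ in modulus, and its derivative is
at most $C/(1+\omega)^2$. For $\omega<1$, summing geometric series and using
$n\omega^{2n-1}\le C/(1-\omega)$ gives
\[
|{\bf w}|\le C(1-\omega)^{-1/2},\qquad|{\bf w}'|\le C(1-\omega)^{-3/2}.
\]
For $\omega>1$, the vector ${\bf w}(\omega)$ is $\omega^{-1}{\bf w}(1/\omega)$
with its entries reversed. Finally, $\Phi''=-n\tau'$ is controlled by
(\ref{tau}). We split the integral into three regions.

\smallskip\noindent{\sl The region $\omega\le1/2$.}
On a dyadic interval $J=[d,2d]$ with $d\ge\varepsilon$, we have
$[\gamma{\bf w}]_J\le Cd$ and $|\Phi''|\ge cnd$. The contribution is at most
$C\sqrt{d/n}$, and these bounds sum to $Cn^{-1/2}$. The rest of the region lies
in $[0,2\varepsilon]$ and contributes at most $C\varepsilon^2=C/n$.

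\smallskip\noindent{\sl The region $\omega\ge3/2$.}
On $J=[d,2d]$ with $d=3\cdot2^{j-1}$, $j\ge0$, we have
$[\gamma{\bf w}]_J\le Cd^{-2}$ and $|\Phi''|\ge cnd^{-3}$. The contribution is at
most $C(nd)^{-1/2}$, and these bounds again sum to $Cn^{-1/2}$.

\smallskip\noindent{\sl The region $|1-\omega|\le1/2$.}
On each side of $1$, take the intervals $J=\{d\le|1-\omega|\le2d\}$ with
$d=2^{-j}$, $j\ge2$. There $[\gamma{\bf w}]_J\le Cd^{-1/2}$ and
$|\Phi''|\ge cn/d$. By the first bound in (\ref{vdc}), the intervals with
$d<1/n$ contribute at most $\sum Cd^{1/2}\le Cn^{-1/2}$.

On each side, $\Phi'$ is monotone and changes by at least $cn$ across every
interval. Hence $|\Phi'|\ge cn$, with a smaller $c$, on all but at most three of
them. By the third bound in (\ref{vdc}), each exceptional interval contributes
at most $Cn^{-1/2}$. By the second, the other intervals with $d\ge1/n$ contribute
at most $\sum Cd^{-1/2}/n\le Cn^{-1/2}$.\eop

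We can now estimate (\ref{frob}) by means of (\ref{herm}). On the arc
$|\phi|\le\pi/4$ we use Lemma~6.2 and the bound on $a$ in (\ref{crude}). On the
rest of the circle we use (\ref{crude}), where the logarithm is square
integrable, together with the second assertion of Lemma~5.1. For all $t\ge0$,
\[
\|e^{tA_a}\|_F^2\le\frac Cn\bigl(\|b_n\|^2+1\bigr)+Cn\bigl(1+\rho^{2n}e^{-cn}\bigr)
\le Cn^{-3/2}\rho^{2n}.
\]
The operator norm is at most the Frobenius norm, so this is the upper bound in
(\ref{chain}). Theorem~6.1 is proved.

\end{document}
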